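\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf Z(#1)}
\let\phi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\begin{document}

\title[Cyclotomic characters in principal blocks]
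{Cyclotomic characters in principal blocks:\\ a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Principal blocks, two primes, fields of values, block orthogonality}
\subjclass[2020]{20C15, 20C20, 20C30, 20C33}

\begin{abstract}
Let $q$ be a prime, and let $p\in\{2,q\}$ divide the order of a finite group
$G$. Giannelli, Mart\'inez and Vallejo proved that some nontrivial irreducible
character in the principal $p$-block of $G$ has degree prime to $2q$ and values
in the $q$th cyclotomic field. We give a simpler proof, which does not assume
any earlier version of the theorem. A parity argument replaces the explicit
constructions of characters for alternating groups and for groups of Lie type
in cross characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group. Write $\Q(\chi)$ for the field of values of a
character $\chi$, and $\xi_n$ for a primitive $n$th root of unity. Navarro and
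Tiep \cite{NT06,NT08} showed that, for each prime $p$ dividing $|G|$, some
nontrivial $\chi\in\Irr(G)$ has $p'$-degree and satisfies
$\Q(\chi)\subseteq\Q(\xi_p)$. Giannelli, Hung, Schaeffer Fry and Vallejo
\cite{GHSV21} extended this to pairs of primes $\{2,q\}$. Recently Giannelli,
Mart\'inez and Vallejo \cite{GMV26} placed the character in the principal
block. The purpose of this note is to give a simpler proof of their theorem.

\begin{thmA}
Let $q$ be a prime and $\pi=\{2,q\}$. Suppose that $p\in\pi$ divides the order
of the finite group $G$. Then there is a nontrivial irreducible character
$\chi$ in the principal $p$-block of $G$ such that $\chi(1)$ is prime to $2q$
and $\Q(\chi)\subseteq\Q(\xi_q)$.
\end{thmA}

The proof in \cite{GMV26} builds on the main theorem of \cite{GHSV21} and on
the constructions in its proof. For alternating groups, it determines the
blocks of explicit partitions, which are chosen in several cases according to
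the expansions of $n$ in two bases. For groups of Lie type in characteristic
outside $\pi$, it invokes a result of Navarro, Rizo and Schaeffer Fry
\cite[Proposition 3.7]{NRS22}. That result is proved by exhibiting unipotent
characters type by type and computing their degrees at both primes.

We avoid these constructions by never computing the $2$-part of an irreducible
degree in either family. Call $g\in G$ \emph{$q$-vanishing} if $\chi(g)=0$ for
every $\chi\in\Irr(G)$ of degree divisible by $q$. If $g$ is a nontrivial
$q$-element with this property, then Brauer's relation
\[
\sum_{\chi}\chi(1)\chi(g)=0,
\]
where $\chi$ runs over the principal $q$-block, involves only characters of
$q'$-degree. The trivial character contributes $1$, so another character of odd
degree must occur. Collecting the terms into Galois orbits controls its field
of values as well. This settles all alternating groups at once. For groups of
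Lie type in cross characteristic, we use a $q$-vanishing element of a relative
Weyl group in a similar way.

Like the earlier proofs, ours relies on the Classification of Finite Simple
Groups, on the character theory of finite reductive groups, and on the character
tables of the sporadic groups. It uses no result of
\cite{NT06,NT08,GHSV21,NRS22,GMV26}. In particular, the case $q=p$ reproves the
theorem of Navarro and Tiep, in the block form found in \cite{GMV26}.

\begin{corB}
If the prime $p$ divides $|G|$, then the principal $p$-block of $G$ has a
nontrivial irreducible character of $p'$-degree with values in $\Q(\xi_p)$.
\end{corB}

Several ingredients come from earlier work. The $q$-vanishing elements of
symmetric groups that we use are due to Malle, Navarro and Olsson \cite{MNO00};
see \cite{Mor14} for the terminology and \cite{GLLV22} for alternating groups.
Our reduction is a shortened form of the one in \cite{GMV26}, and its last step
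is the idea of \cite[Lemma 2.2]{GHSV21}. The Steinberg character plays the same
role here as in \cite{NRS22}. In defining characteristic we use semisimple
characters, as do \cite{GHSV21,GMV26}. The statement about their blocks goes
back to Hiss \cite{His90}, and the selection of a constituent by a
Gelfand--Graev character appears in \cite{Spa12,NRS22}.

Section~\ref{sec:red} passes from arbitrary groups to simple ones.
Section~\ref{sec:simple} treats the simple groups and finishes the proof, and
Section~\ref{sec:comments} comments on the role of the prime $2$.

\section{A reduction theorem}\label{sec:red}

Until Section~\ref{sec:main}, $q$ is an odd prime and $\pi=\{2,q\}$. We call an
irreducible character \emph{good} if it is nontrivial, has degree prime to $2q$
and takes its values in $\Q(\xi_q)$.

We write $B_p(G)$ for the set of irreducible characters in the principal
$p$-block of $G$. This set is stable under all Galois automorphisms, and it
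contains $B_p(G/N)$ for every $N\lhd G$. Let $G^0$ be the set of $p$-regular
elements of $G$. For a virtual character $\chi$, put
\[
\Sigma_G(\chi)=\sum_{x\in G^0}\chi(x)\in\Z .
\]
We test membership of the principal block by the following standard criterion
\cite[Theorem 3.24 and Corollary 3.25]{Nav98}.

\begin{thm}\label{thm:crit}
A character $\chi\in\Irr(G)$ lies in $B_p(G)$ if and only if
$\Sigma_G(\chi)\ne0$. If $\chi\in B_p(G)$ has $p'$-degree, then
$p\nmid\Sigma_G(\chi)$.
\end{thm}

If $P\in\Syl_p(G)$, then splitting $G^0$ into $P$-orbits gives
\begin{equation}\label{eq:cong}
\Sigma_G(\chi)\equiv\sum_{x\in\cent GP^0}\chi(x)\pmod p .
\end{equation}

\begin{lem}\label{lem:block}
Let $P\in\Syl_p(G)$, and let $\chi\in\Irr(G)$ have $p'$-degree. Each of the
following conditions implies that $\chi\in B_p(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p=2$ and $\chi$ is rational-valued.
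\item $\cent GP\le P$.
\item $P\cent GP\le N\lhd G$ and $\chi$ lies over some $\theta\in B_p(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (a) and (b) we have $\Sigma_G(\chi)\equiv\chi(1)\pmod p$, by pairing
$x$ with $x^{-1}$ and by \eqref{eq:cong}, respectively. In case (c), apply
\eqref{eq:cong} to both $G$ and $N$. By Clifford's theorem,
\[
\Sigma_G(\chi)\equiv\Sigma_N(\chi_N)
=\frac{\chi(1)}{\theta(1)}\,\Sigma_N(\theta)\not\equiv0\pmod p .
\qedhere
\]
\end{proof}

\begin{thm}[Alperin--Dade \cite{Alp76,Dad77}]\label{thm:AD}
Let $P\in\Syl_p(G)$ and $P\le N\lhd G$. If $G=N\cent GP$, then restriction is a
bijection from $B_p(G)$ to $B_p(N)$.
\end{thm}

\begin{thm}\label{thm:red}
Suppose that $B_p(S)$ contains a good character whenever $S$ is a non-abelian
simple group and $p\in\pi$ divides $|S|$. Then $B_p(G)$ contains a good
character whenever $G$ is a finite group and $p\in\pi$ divides $|G|$.
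\end{thm}

\begin{proof}
We use induction on $|G|$, for both primes of $\pi$ simultaneously. The claim
is clear if $|G|=p$, so we may assume that $G$ is not simple. Let $N$ be a
maximal normal subgroup. If $p$ divides $|G/N|$, we apply induction to $G/N$.
Otherwise $N$ contains some $P\in\Syl_p(G)$, and by induction there is a good
$\theta\in B_p(N)$. Let $\mathcal G=\Gal(\Q(\xi_{q|G|})/\Q(\xi_q))$. The
subgroup $N\cent GP$ is normal by the Frattini argument, so it equals $G$ or
$N$.

If it equals $G$, then $\theta$ has a unique extension in $B_p(G)$ by
Theorem~\ref{thm:AD}. By uniqueness this extension is fixed by $\mathcal G$, so
it is good.

Assume now that $\cent GP\le N$. By Lemma~\ref{lem:block}(c), it suffices to
find a good character of $G$ lying over $1_N$ or over $\theta$. If the other
prime of $\pi$ divides $|G/N|$, induction gives a good character of $G/N$. If
not, the odd order theorem shows that $|G/N|$ is a prime $t\notin\pi$. If
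$\theta^G$ is irreducible, then it is good. Otherwise $\mathcal G$ permutes the
$t$ extensions $\chi\lambda$ of $\theta$, where $\chi$ is one extension and
$\lambda\in\Irr(G/N)$. Choose $\sigma\in\mathcal G$ that inverts $\xi_t$, and
write $\chi^\sigma=\chi\mu$. Then $\sigma$ fixes $\chi\lambda$ if and only if
$\lambda^2=\mu$, so it fixes exactly one extension. As $\mathcal G$ is abelian,
that extension is fixed by $\mathcal G$, and it is good.
\end{proof}

\section{Simple non-abelian groups}\label{sec:simple}

We begin with the parity argument, which is valid in every finite group.

\begin{lem}\label{lem:parity}
Let $p\in\pi$ divide $|G|$. Let $g\in G$ be a $q$-element, with $g\ne1$ if
$p=q$, and set
\[
X=\{\chi\in B_p(G)\mid \chi(1)\text{ is odd and }\chi(g)\ne0\}.
\]
Suppose that, for every $\chi\in X$, the degree $\chi(1)$ is prime to $q$ and
$[\Q(\chi):\Q]$ is a power of $2$. Then $X$ contains a good character.
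\end{lem}

\begin{proof}
The rational integer $\sum_{\chi\in B_p(G)}\chi(1)\chi(g)$ is even. Indeed, for
$p=q$ it is zero by block orthogonality \cite[Corollary 3.7]{Nav98}. For $p=2$
it is $|G|$ times a coefficient of the principal block idempotent, and these
coefficients are $2$-integral. Consequently $\sum_{\chi\in X}\chi(1)\chi(g)$ is
twice an algebraic integer.

Choose $a\ge1$ with $g^{q^a}=1$, and let $K=\Q(\xi_{q^a})$. The Galois
automorphisms fixing $K$ permute $X$ in orbits of $2$-power length, and
$\chi(1)\chi(g)$ is constant on each orbit. The orbit $\{1_G\}$ contributes $1$
to the sum, so there is another orbit $\{\chi\}$ of length one. Thus
$\Q(\chi)\subseteq K$. Since $[\Q(\chi):\Q]$ is a power of $2$ and
$[K:\Q(\xi_q)]$ is odd, we get $\Q(\chi)\subseteq\Q(\xi_q)$.
\end{proof}

\subsection{Alternating groups}

A $q$-element of $S_n$ is \emph{$q$-adic} if it has fewer than $q$ cycles of
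each length, fixed points included. Its number of $q^i$-cycles is then the
$i$th digit of $n$ in base $q$. Such an element exists for every $n$, and it is
an even permutation. We include a proof of the next lemma, whose statement
about wreath products will serve for the classical groups.

\begin{lem}\label{lem:van}
A $q$-adic element $g\in S_n$ is $q$-vanishing in $S_n$, in $A_n$, and in
$C_m\wr S_n$ for every $m\ge1$.
\end{lem}

\begin{proof}
Let $\chi^\lambda\in\Irr(S_n)$ satisfy $\chi^\lambda(g)\ne0$. Apply the
Murnaghan--Nakayama rule to the cycles of $g$ of length at least $q^i$. It
shows that rim hooks of lengths divisible by $q^i$, of total size
$q^i\lfloor n/q^i\rfloor$, can be removed successively from $\lambda$. So the
$q^i$-weight of $\lambda$ is at least $\lfloor n/q^i\rfloor$. This weight is
the number of hook lengths of $\lambda$ divisible by $q^i$
\cite[2.7.40]{JK81}. Summing over $i\ge1$, we see that $(n!)_q$ divides the
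product of the hook lengths. Hence $q\nmid\chi^\lambda(1)$.

Next let $\chi\in\Irr(A_n)$ lie under $\chi^\lambda$, with $q\mid\chi(1)$. Then
$\chi^\lambda(g)=0$. By \cite[2.5.12 and 2.5.13]{JK81}, either $\chi(g)$ equals
$\chi^\lambda(g)$ or $\chi^\lambda(g)/2$, or else $\lambda$ is self-conjugate
and its diagonal hook lengths are the cycle lengths of $g$. In the last case
$\chi^\lambda(g)=\pm1$, which is impossible. So $\chi(g)=0$.

Finally, let $\phi\in\Irr(C_m\wr S_n)$. By Clifford theory, the restriction of
$\phi$ to $S_n$ is induced from an irreducible character $\eta$ of a Young
subgroup $Y=S_{n_1}\times\dots\times S_{n_m}$. If $\phi(g)\ne0$, then
$\eta(h)\ne0$ for some conjugate $h\in Y$ of $g$. Every component of $h$ is
$q$-adic, so $q\nmid\eta(1)$ by the first paragraph. Moreover, the sum
$n=n_1+\dots+n_m$ has no carries in base $q$, so $q\nmid|S_n:Y|$. Therefore
$q\nmid\phi(1)$.
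\end{proof}

\begin{prop}\label{prop:alt}
If $n\ge5$ and $p\in\pi$ divides $|A_n|$, then $B_p(A_n)$ contains a good
character.
\end{prop}

\begin{proof}
The fields of values of the irreducible characters of $A_n$ have degree at most
$2$. A $q$-adic element $g$ is $q$-vanishing in $A_n$, and $g\ne1$ if $q\le n$.
Apply Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Sporadic and Lie type groups}

For a sporadic group, Lemma~\ref{lem:parity} leaves only the pairs $(S,q)$ of
Table~\ref{tab} to be considered. These are the pairs with a non-abelian Sylow
$q$-subgroup, together with three further pairs for $J_4$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|p{0.84\textwidth}}
$q$ & $S\ (\chi(1))$\\ \hline
$3$ & $M_{12}\,(11)$, $M_{24}\,(23)$, $J_2\,(175)$, $J_3\,(1615)$,
$J_4\,(889111)$, $McL\,(9625)$, $Suz\,(143)$, $Co_1\,(299)$, $Co_2\,(23)$,
$Co_3\,(23)$, $He\,(20825)$, $Fi_{22}\,(1001)$, $Fi_{23}\,(5083)$,
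$Fi_{24}'\,(8671)$, $HN\,(653125)$, $Th\,(4123)$, $B\,(356054375)$,
$M\,(196883)$, $Ly\,(4226695)$, $Ru\,(65975)$, ${}^2F_4(2)'\,(325)$\\
$5$ & $HS\,(77)$, $McL\,(231)$, $Co_1\,(299)$, $Co_2\,(23)$, $Co_3\,(23)$,
$HN\,(16929)$, $Th\,(4123)$, $B\,(4371)$, $M\,(196883)$, $Ly\,(56022921)$,
$Ru\,(783)$\\
$7$ & $He\,(1275)$, $O'N\,(32395)$, $Fi_{24}'\,(8671)$, $M\,(196883)$\\
$11$ & $J_4\,(889111)$\\
$13$ & $M\,(196883)$\\
$23$ & $J_4\,(4290927)$\\
$29$ & $J_4\,(1509863773)$\\
$31$ & $J_4\,(2001151845)$
\end{tabular}
\medskip
\caption{Degrees of good characters. Each can be taken rational, except the
last, which has values in $\Q(\xi_{31})$.}\label{tab}
\end{table}

\begin{prop}\label{prop:spor}
Let $S$ be a sporadic simple group or the Tits group. If $p\in\pi$ divides
$|S|$, then $B_p(S)$ contains a good character.
\end{prop}

\begin{proof}
Let $Q\in\Syl_q(S)$. We use Table~\ref{tab} and the following two facts, all of
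which are contained in the character tables of \cite{Atlas}.
\begin{enumerate}[label=(\roman*)]
\item A Sylow $2$-subgroup of $S$ contains its centralizer. So does $Q$ for
every pair in Table~\ref{tab} other than $(J_4,3)$. (This means that no
nontrivial class of odd order elements has odd size, and that no nontrivial
$q$-regular class has size prime to $q$, respectively.)
\item If $\chi\in\Irr(S)$ has odd degree, then $[\Q(\chi):\Q]$ is a power of
$2$, except for the three characters of $J_4$ of degree
$2001151845=3^3\cdot5\cdot7\cdot11^3\cdot37\cdot43$.
\end{enumerate}
By (i) and Lemma~\ref{lem:block}(b), every good character lies in $B_2(S)$. So
it suffices to find one good character, lying in $B_q(S)$ if $Q\ne1$.

If $Q=1$, apply Lemma~\ref{lem:parity} with $p=2$ and $g=1$, except for $J_4$,
where we take the rational character of degree $889111$.

Suppose that $Q\ne1$ and that $(S,q)$ is not in the table. Then $|Q|\le q^2$ or
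$(S,q)=(O'N,3)$, and $Q$ is abelian. In a block with abelian defect groups all
characters have height zero \cite[Theorem 1.1]{KM13}, so all characters in
$B_q(S)$ have $q'$-degree. If $S=J_4$, then $q\in\{5,7,37,43\}$, and the three
exceptions in (ii) have $q$-defect zero. Thus Lemma~\ref{lem:parity} applies
with $p=q$ and any $1\ne g\in Q$.

The characters in the table lie in $B_q(S)$ by (i) and
Lemma~\ref{lem:block}(b), unless $(S,q)=(J_4,3)$. In that case
$\cent SQ^0=\{1,z\}$ with $z$ in class $2A$, and
$\chi(1)+\chi(z)=889111+2071$ is prime to $3$. So $\chi\in B_3(S)$ by
\eqref{eq:cong} and Theorem~\ref{thm:crit}.
\end{proof}

Each remaining simple group is of the form $S=G/\zent G$. Here $G=\bG^F$ is
quasisimple, $\bG$ is a simple, simply connected algebraic group in
characteristic $\ell$, and $F$ is a Steinberg endomorphism. For an $F$-stable
subgroup $\bM$ we write $M=\bM^F$. If $\chi\in\Irr(S)$, then
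$\Sigma_G(\chi)=|\zent G|_{p'}\Sigma_S(\chi)$, so $\chi\in B_p(S)$ if and only
if $\chi\in B_p(G)$. Our general references are \cite{DM91,GM20}.

We recall what we need from generalized Harish-Chandra theory. Assume that
$q\ne\ell$ divides $|G|$ and that $F$ defines an $\mathbb F_r$-structure. Let
$e$ be the order of $r$ modulo $q$, and let $\bA$ be a Sylow $\Phi_e$-torus of
$\bG$, so that $\bA\ne1$. Put $\bL=\cent\bG\bA$. For each $e$-split Levi
subgroup $\bM\supseteq\bL$ put $W_M=\norm M\bL/L$, and let $W=W_G$.
\begin{enumerate}[label=(H\arabic*)]
\item There are isometries $I_M$ from $\Z\Irr(W_M)$ onto the span of the
constituents of $R_\bL^\bM(1_L)$, such that $I_L(1)=1_L$ and
$R_\bM^\bG\circ I_M=I_G\circ\Ind_{W_M}^W$ \cite[Theorem 3.2]{BMM93}. For
$\phi\in\Irr(W)$, write $I_G(\phi)=\pm\chi_\phi$ with $\chi_\phi\in\Irr(G)$.
Then $\chi_\phi$ has multiplicity $\pm\phi(1)$ in $R_\bL^\bG(1_L)$. As $1_G$
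has multiplicity one, $1_G=\chi_{\phi_0}$ for some linear character $\phi_0$.
\item The characters $\chi_\phi$ lie in a single $q$-block
\cite[Th\'eor\`eme A]{Eng00}, hence in $B_q(G)$.
\item We have $\chi_\phi(1)_q=\phi(1)_q\,|G:L|_q/|W|_q$; see
\cite[Theorem 4.2 and Corollary 6.3]{Mal07} and \cite[Lemma 2.9]{KM17}. Taking
$\phi=\phi_0$ shows that $|G:L|_q=|W|_q$, so $\chi_\phi(1)_q=\phi(1)_q$.
\item The $\chi_\phi$ are unipotent, hence trivial on $\zent G$. Unipotent
characters of classical groups are rational \cite{Lus02}. In all types their
fields of values have degree $1$, $2$ or $4$
\cite[Table 1 and Proposition 5.6]{Gec03}.
\end{enumerate}

\begin{prop}\label{prop:cross}
If $\ell\notin\pi$ and $p\in\pi$ divides $|S|$, then $B_p(S)$ contains a good
character.
\end{prop}

\begin{proof}
The Steinberg character $\St$ is rational of $\ell$-power degree, so it is
good. It lies in $B_2(S)$ by Lemma~\ref{lem:block}(a), and we may assume that
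$p=q$. If $S$ is of type ${}^2G_2$, then $\St$ takes one and the same value,
$1$ or $-1$, on all $q$-singular elements \cite{War66}. Since its values sum to
zero, $\Sigma_S(\St)\ne0$ and we are done. In all other cases $F$ defines an
$\mathbb F_r$-structure with $r$ odd, and we use the notation above. If $\bL$
is a torus, then $\St$ is a constituent of $R_\bL^\bG(1_L)$, and (H2) finishes
the proof.

Suppose that $\bL$ is not a torus. Then $e\ge3$ and $G$ is not of type
${}^3D_4$. We choose a $\Phi_e$-torus $1\ne\bD\le\bA$, with centralizer $\bM$,
and an element $g\in W_M$ that is $q$-vanishing in $W$. The structure of $W$
used here can be found in \cite[Section 3 and Table 1]{BMM93} or
\cite[Section 3.5]{GM20}.

If $G$ is classical, then $\bA$ is a product of $w\ge1$ copies of a
$\Phi_e$-torus, on which $W\cong C_m\wr S_w$ acts in the natural way, for some
$m$. (In type $D$ a subgroup of index two occurs instead only when $\bL$ is a
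torus.) Let $\bD$ be the diagonal subtorus, so that $W_M=S_w$. Let $g\in S_w$
be $q$-adic; it is $q$-vanishing in $W$ by Lemma~\ref{lem:van}.

If $G$ is exceptional, the possibilities are as follows.
\[
\begin{array}{c|c|c|c|c}
G& E_6 & {}^2E_6 & E_7 & E_8\\ \hline
e& 5 & 10 & 4,\ 5,\ 8,\ 10,\ 12 & 7,\ 9,\ 14,\ 18\\
|W|& 5 & 5 & 96,\ 10,\ 8,\ 10,\ 12 & 14,\ 18,\ 14,\ 18
\end{array}
\]
Since $q>e$, we see that $q\nmid|W|$. We take $\bD=\bA$ and $g=1$.

In both cases $\psi=\sum_{\eta\in\Irr(W_M)}\eta(g)\eta$ has integer
coefficients, and $\langle\Ind_{W_M}^W\psi,\phi\rangle=\phi(g)$ by Frobenius
reciprocity. So (H1) gives a virtual character
\[
\Theta=R_\bM^\bG(I_M\psi)=\sum_{\phi\in\Irr(W)}\pm\phi(g)\chi_\phi .
\]
By (H2) and (H3), all constituents of $\Theta$ lie in $B_q(G)$ and have
$q'$-degree. The multiplicity of $1_G$ is $\pm\phi_0(g)=\pm1$. Also $\Theta$ is
rational-valued: this follows from (H4) in the classical case, and in the
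exceptional case $\Theta=R_\bL^\bG(1_L)$.

We claim that $\Theta(1)$ is even. The centralizer of a Sylow $\Phi_1$-torus of
$\bG$ is a maximally split torus. Its order polynomial involves only $\Phi_1$
and $\Phi_2$, so it cannot contain $\bD$. Hence $\bM$ contains no Sylow
$\Phi_1$-torus of $\bG$, and $\Phi_1$ divides the quotient of the order
polynomials of $\bG$ and $\bM$. Thus the even number $r-1$ divides
$|G:M|_{\ell'}$, and the claim follows from
$\Theta(1)=\pm|G:M|_{\ell'}\,(I_M\psi)(1)$.

Galois conjugation permutes the constituents of $\Theta$, preserving degrees
and multiplicities. By (H4) its orbits have $2$-power length. The orbit
$\{1_G\}$ contributes an odd number to $\Theta(1)$, and so must some other
orbit. That orbit consists of a single rational character of odd degree, which
is a good character in $B_q(S)$.
\end{proof}

For the defining characteristic we use semisimple characters. Let $G^*$ be dual
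to $G$. Its derived subgroup $S^*$ is simple of order $|S|$. For a semisimple
element $s\in G^*$, let $\rho_s$ be the sum of the semisimple characters in the
rational Lusztig series of $s$. We recall the following facts; see
\cite[Section 2.6]{GM20}, \cite[Chapter 14]{DM91} and \cite[Section 15]{Bon06}.
\begin{enumerate}[label=(S\arabic*)]
\item Up to sign, $\rho_s$ is the average, over the Weyl group of
$\mathbf C^\circ_{\bG^*}(s)$, of the Deligne--Lusztig characters
$R_\bT^\bG(\theta)$ attached to $s$ and the corresponding maximal tori of
$\mathbf C^\circ_{\bG^*}(s)$. Each such $\theta$ has the same order as $s$.
\item The constituents of $\rho_s$ are conjugate under diagonal automorphisms
and have degree $|G^*:\cent{G^*}s|_{\ell'}$. If $s\in S^*$, they are trivial on
$\zent G$ \cite[Lemma 4.4]{NT13}.
\item If $\zent\bG=1$, as for the Suzuki and Ree groups, then $\rho_s$ is
irreducible. Otherwise, let $\Gamma$ be a Gelfand--Graev character. Then
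exactly one constituent of $\rho_s$ occurs in the Alvis--Curtis dual
$D_G\Gamma$.
\end{enumerate}

\begin{prop}\label{prop:def}
If $\ell\in\pi$ and $p\in\pi$ divides $|S|$, then $B_p(S)$ contains a good
character.
\end{prop}

\begin{proof}
Write $\pi=\{\ell,t\}$. If $t$ divides $|S|$, choose $s\in S^*$ of order $t$ in
the centre of a Sylow $t$-subgroup of $G^*$. If not, then $\ell=p=2$, and we
choose $s\in S^*$ of odd prime order and conjugate to all its nontrivial
powers. For a Suzuki group, take an element of order $5$ in
${}^2B_2(2)\cong C_5\rtimes C_4$. In the other types, take an element of order
$3$ in a subgroup $\mathrm{SL}_2(2)\cong S_3$.

Let $\chi$ be the constituent of $\rho_s$ singled out by (S3). It is nontrivial
since $s\ne1$. By (S2), it is a character of $S$ of degree prime to $2q$.

Let $\sigma$ be a Galois automorphism fixing $\xi_q$, and hence fixing
$\xi_\ell$ and $\xi_t$. Suppose that $\sigma$ raises $\xi_{|s|}$ to the power
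$k$. By our choice of $s$, the element $s^k$ is conjugate to $s$. Since
$R_\bT^\bG(\theta)^\sigma=R_\bT^\bG(\theta^k)$, (S1) gives
$\rho_s^\sigma=\rho_{s^k}=\rho_s$. Moreover, $\Gamma$ is induced from a linear
character of order $\ell$, and $D_G$ commutes with $\sigma$, so $\sigma$ fixes
$D_G\Gamma$. Therefore $\chi^\sigma=\chi$, and $\chi$ is good.

If $p=\ell$, then a Sylow $p$-subgroup of $S$ contains its centralizer
\cite[Corollary 3.1.4]{GLS98}, and Lemma~\ref{lem:block}(b) applies. Suppose
that $p=t$, and let $f$ be the characteristic function of $G^0$. The value
$f(x)$ depends only on the semisimple part of $x$, so the character formula
\cite[Proposition 12.2]{DM91} gives
$f\cdot R_\bT^\bG(\theta)=R_\bT^\bG(f_T\theta)$. For $\theta$ of order $p$ we
have $f_T\theta=f_T$, whence
\[
\frac{\Sigma_G(R_\bT^\bG(\theta))}{|G|}
=\langle R_\bT^\bG(f_T),1_G\rangle=\langle f_T,1_T\rangle=\frac1{|T|_p}>0 .
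\]
Thus $\Sigma_G(\rho_s)\ne0$ by (S1). By (S2), $\Sigma_G$ takes the same value
on all constituents of $\rho_s$. So $\Sigma_G(\chi)\ne0$, and $\chi\in B_p(S)$.
\end{proof}

\subsection{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem A]
Suppose first that $q$ is odd. By the Classification of Finite Simple Groups,
Propositions~\ref{prop:alt}, \ref{prop:spor}, \ref{prop:cross} and
\ref{prop:def} verify the hypothesis of Theorem~\ref{thm:red}, and the result
follows. If $q=2$, choose an odd prime $q_0$ not dividing $|G|$, and apply the
case just proved to $\{2,q_0\}$ with $p=2$. This gives a nontrivial
$\chi\in B_2(G)$ of odd degree with
$\Q(\chi)\subseteq\Q(\xi_{q_0})\cap\Q(\xi_{|G|})=\Q$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Take $q=p$ in Theorem A.
\end{proof}

\section{Further comments}\label{sec:comments}

In Lemma~\ref{lem:parity}, the prime $2$ matters only for the field of values.
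Let $t\ne q$ be any prime, and suppose that $G$ has a nontrivial $q$-vanishing
$q$-element $g$. If $p\in\{t,q\}$ divides $|G|$, then the first paragraph of
the proof shows that $t$ divides $\sum_{\chi\in B_p(G)}\chi(1)\chi(g)$. Hence
$B_p(G)$ contains a nontrivial character of degree prime to $tq$. For such
groups this is the statement on two arbitrary primes conjectured in
\cite[Section 3]{GMV26}.

The argument for the field of values has no such extension. It depends on the
relevant Galois orbits having $2$-power length, so that the nontrivial ones
disappear modulo $2$. This is consistent with the example in
\cite[Section 3]{GMV26}, which shows that Theorem A fails for $J_4$ with the
primes $23$ and $43$.

\begin{thebibliography}{GHSV21}

\bibitem[Alp76]{Alp76}
J. L. Alperin, Isomorphic blocks, \emph{J. Algebra} \textbf{43} (1976),
694--698.

\bibitem[Atlas]{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
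\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[Bon06]{Bon06}
C. Bonnaf\'e, Sur les caract\`eres des groupes r\'eductifs finis \`a centre non
connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires,
\emph{Ast\'erisque} \textbf{306} (2006).

\bibitem[BMM93]{BMM93}
M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups,
\emph{Ast\'erisque} \textbf{212} (1993), 7--92.

\bibitem[Dad77]{Dad77}
E. C. Dade, Remarks on isomorphic blocks, \emph{J. Algebra} \textbf{45} (1977),
254--258.

\bibitem[DM91]{DM91}
F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type},
Cambridge University Press, 1991.

\bibitem[Eng00]{Eng00}
M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand
$l$ est mauvais, \emph{J. Algebra} \textbf{230} (2000), 334--377.

\bibitem[Gec03]{Gec03}
M. Geck, Character values, Schur indices and character sheaves,
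\emph{Represent. Theory} \textbf{7} (2003), 19--55.

\bibitem[GM20]{GM20}
M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type:
A Guided Tour}, Cambridge University Press, 2020.

\bibitem[GHSV21]{GHSV21}
E. Giannelli, N. N. Hung, A. A. Schaeffer Fry and C. Vallejo, Characters of
$\pi'$-degree and small cyclotomic fields, \emph{Ann. Mat. Pura Appl.}
\textbf{200} (2021), 1055--1073.

\bibitem[GLLV22]{GLLV22}
E. Giannelli, S. Law, J. Long and C. Vallejo, Sylow branching coefficients and
a conjecture of Malle and Navarro, \emph{Bull. Lond. Math. Soc.} \textbf{54}
(2022), 552--567.

\bibitem[GMV26]{GMV26}
E. Giannelli, J. M. Mart\'inez and C. Vallejo, Cyclotomic character fields and
sets of primes, arXiv:2607.16732.

\bibitem[GLS98]{GLS98}
D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite
Simple Groups, Number 3}, American Mathematical Society, 1998.

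\bibitem[His90]{His90}
G. Hiss, Regular and semisimple blocks of finite reductive groups,
\emph{J. London Math. Soc.} \textbf{41} (1990), 63--68.

\bibitem[JK81]{JK81}
G. James and A. Kerber, \emph{The Representation Theory of the Symmetric
Group}, Addison-Wesley, 1981.

\bibitem[KM13]{KM13}
R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero
conjecture, \emph{Ann. of Math.} \textbf{178} (2013), 321--384.

\bibitem[KM17]{KM17}
R. Kessar and G. Malle, Brauer's height zero conjecture for quasi-simple
groups, \emph{J. Algebra} \textbf{475} (2017), 43--60; arXiv:1510.07907.

\bibitem[Lus02]{Lus02}
G. Lusztig, Rationality properties of unipotent representations,
\emph{J. Algebra} \textbf{258} (2002), 1--22.

\bibitem[Mal07]{Mal07}
G. Malle, Height 0 characters of finite groups of Lie type,
\emph{Represent. Theory} \textbf{11} (2007), 192--220.

\bibitem[MNO00]{MNO00}
G. Malle, G. Navarro and J. B. Olsson, Zeros of characters of finite groups,
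\emph{J. Group Theory} \textbf{3} (2000), 353--368.

\bibitem[Mor14]{Mor14}
L. Morotti, Vanishing classes for $p$-singular characters of symmetric groups,
arXiv:1404.0220.

\bibitem[Nav98]{Nav98}
G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University
Press, 1998.

\bibitem[NRS22]{NRS22}
G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different
primes, I, \emph{J. Algebra} \textbf{610} (2022), 632--654.

\bibitem[NT06]{NT06}
G. Navarro and P. H. Tiep, Characters of $p'$-degree with cyclotomic field of
values, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 2833--2837.

\bibitem[NT08]{NT08}
G. Navarro and P. H. Tiep, Rational irreducible characters and rational
conjugacy classes in finite groups, \emph{Trans. Amer. Math. Soc.}
\textbf{360} (2008), 2443--2465.

\bibitem[NT13]{NT13}
G. Navarro and P. H. Tiep, Characters of relative $p'$-degree over normal
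subgroups, \emph{Ann. of Math.} \textbf{178} (2013), 1135--1171.

\bibitem[Sp\"a12]{Spa12}
B. Sp\"ath, Inductive McKay condition in defining characteristic,
\emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 426--438.

\bibitem[War66]{War66}
H. N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.}
\textbf{121} (1966), 62--89.

\end{thebibliography}

\end{document}
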